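\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\del}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cW}{{\cal W}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cT}{{\cal T}}
\newcommand{\E}{{\mathbb E}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf WIDE CORRELATORS OF MANY LEVELS IN GAUSSIAN\\
RANDOM MATRIX ENSEMBLES: CROSSOVER AT $N^{4/5}$}\\[8mm]
{\bf Abstract}\\[4mm]
\parbox{13.5cm}{\hspace{5mm}
We calculate the wide connected $k$-level correlator of $N\times N$ Gaussian
random matrices when $k$ grows with $N$. The spectral parameters may be
distinct and vary in a fixed small complex disc outside the spectrum.
For the orthogonal, unitary and symplectic ensembles, and for every other
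Dyson index $\beta>0$, we prove that the leading order of the $1/N$-expansion
is correct for $k=o(N^{4/5})$. The exponent $4/5$ is optimal. At
$k\sim N^{4/5}$ the ratio of the exact correlator to its leading term converges
to an entire function of $k^{5/4}/N$, which we determine by an algebraic
recursion on the curve of two-dimensional pure gravity.}
\end{center}

\section{Introduction}

Wide connected correlators of random matrices have attracted attention since
their universality was found by Ambj{\o}rn, Jurkiewicz and Makeenko
\cite{AJM}, Br\'ezin and Zee \cite{BZ} and Beenakker \cite{B}. Itoi, Mukaida
and Sakamoto \cite{IMS} used replicas to obtain the leading two- and
three-level correlators of the Gaussian orthogonal (GOE), unitary (GUE) and
symplectic (GSE) ensembles. For a \emph{fixed} number $k$ of levels the problem
is now solved. Loop equations give all orders in $1/N$
\cite{ACKM,CE,Mar,WF,CDO}, and Borot and Guionnet \cite{BG} proved that the
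series is asymptotic. Recent extensions to smooth test functions \cite{CN} and
to Wigner matrices \cite{EK} also concern cumulants of fixed order.

For growing $k$ the closest results known to us are bounds. Bao and Munoz George
\cite{BM} bound the $k$-th cumulant of the trace of a polynomial of degree $m$
in GOE or GUE matrices by $k!^{m/2}(cN)^{2-k}$. Borot, Eynard and Giacchetto
\cite{BEG} bound the coefficients of the unitary expansion uniformly in $k$ and
in the genus. These bounds are not sharp at the level of factors $C^k$, so they
do not tell when the leading term stops being correct. Map enumeration suggests
an answer: for maps of size $k$, each fixed order in $1/N$ brings a factor
$k^{5/4}$ \cite{BC,GM}, as in the double scaling limit \cite{DGZ,BE}. To make
this a statement about the exact correlator one has to control all orders
simultaneously, allow $k$ different spectral parameters, and pass from a
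divergent series to finite $N$.

In this paper we carry out these three steps. The eigenvalues of $H$ have the
distribution
\begin{equation}
P(\lambda)=\frac1Z\prod_{i<j}|\lambda_i-\lambda_j|^\beta
\exp\Big(-\frac{\beta N}{4}\sum_{i=1}^N\lambda_i^2\Big),
\qquad \nu\equiv\frac2\beta,\quad h\equiv1-\nu .
\label{prob}
\end{equation}
The GOE, GUE and GSE correspond to $\beta=1,2,4$. The limiting spectrum is
$[-2,2]$, so our GOE eigenvalues are $\sqrt2$ times those of \cite{IMS}.
Let $T(z)=\sum_i(z-\lambda_i)^{-1}$ and let $C_k(z_1,\dots,z_k)$ be the joint
cumulant of $T(z_1),\dots,T(z_k)$. The connected $k$-level correlator is
$G_C=N^{-k}C_k$. For fixed $k$ its leading term is
$\nu^{k-1}N^{2-2k}W_k^{(0)}$, where the planar function $W^{(0)}_k$ is
independent of $N$ and $\beta$. We study the ratio
\begin{equation}
R=\frac{G_C(z_1,\dots,z_k)}{\nu^{k-1}N^{2-2k}\,W_k^{(0)}(z_1,\dots,z_k)} .
\end{equation}

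\noindent{\bf Theorem.} {\it Fix $\beta>0$, $z_0>2$ and $\theta\ge1$. There are
positive constants $d,k_0,C$ such that, for large $N$ and
\begin{equation}
k_0\le k\le \frac{N}{(\log N)^2},\qquad |z_i-z_0|\le d,\qquad
|{\rm Im}\,z_i|\ge N^{-\theta},
\label{range}
\end{equation}
we have $W_k^{(0)}\ne0$ and the following statements hold.

{\rm (i)} $|R-1|\le C\,(k^{5/4}/N)\exp(Ck^5/N^4)$. In particular $R\to1$ if
$k=o(N^{4/5})$.

{\rm (ii)} For each $S>0$, uniformly in $k\le SN^{4/5}$ and in the $z_i$,
\begin{equation}
R=\Phi_\beta\Big(\frac{k^{5/4}}{\alpha N}\Big)+o(1),\qquad
\Phi_\beta(s)=72\sqrt\pi\sum_{j=0}^\infty
\frac{I_j\,s^j}{\Gamma\big(\frac{5j-6}{4}\big)} .
\label{main}
\end{equation}
The function $\Phi_\beta$ is entire, is not constant, and depends on $\beta$
only. Here $I_0=1/54$, $I_1=h/2$, and the other $I_j$ are given by
eqs.~(\ref{init})--(\ref{Ij}). The points $z_i$ enter only through the number
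$\alpha$ in eq.~(\ref{alphagen}), which stays away from $0$ and $\infty$.

{\rm (iii)} Let $\beta\le2$ and $|{\rm Im}\,z_i|\le1/N$. Then $R\to1$ if and
only if $k=o(N^{4/5})$, and $|R|\to\infty$ if $k/N^{4/5}\to\infty$.}

\medskip
The last condition in (\ref{range}) takes the place of the usual $i\epsilon$.
Advanced and retarded Green's functions may be mixed freely. The radius $d$
depends on neither $k$ nor $N$.

In section 2 we solve the loop equations with a source. Section 3 describes
the critical point of the source, and section 4 estimates all orders near that
point. The theorem is proved in section 5. Section 6 gives $\Phi_\beta$ for the
three classical ensembles. The letters $c$ and $C$ denote positive constants
depending only on $\beta,z_0,\theta$.

\section{Loop equations}

The formalism of this section is standard \cite{ACKM,CE,Mar}. We derive it in
the form needed for our estimates.

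\subsection{Generating function}

Let $I=\{x_2,\dots,x_n\}$. Integration by parts in (\ref{prob}) with the vector
field $\sum_i(x-\lambda_i)^{-1}\del/\del\lambda_i$ gives
\begin{align}
NxC_n(x,I)-N^2\delta_{n1}={}&C_{n+1}(x,x,I)
+\sum_{J\subset I}C_{|J|+1}(x,J)\,C_{n-|J|}(x,I\setminus J)\nonumber\\
&+h\,\del_xC_n(x,I)
+\nu\sum_{x_i\in I}\del_{x_i}
\frac{C_{n-1}(x,I\setminus x_i)-C_{n-1}(I)}{x-x_i}.
\end{align}
We first read this as an identity of formal series, with
$T(x)=\sum_m x^{-m-1}\sum_i\lambda_i^m$. We call $\sum m_i$ the degree of the
monomial $\prod x_i^{-m_i-1}$. The equation expresses the terms of degree $m$
by terms of total degree $m-2$. By induction,
\begin{equation}
C_n=\nu^{n-1}\sum_{j\ge0}N^{2-n-j}\,W_n^{(j)}
\label{formal}
\end{equation}
exactly in each degree, and degree $m$ occurs only for $j\le m$. The first
coefficient is $W_1^{(0)}=(x-\sqrt{x^2-4})/2$. The others satisfy
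$(x-2W_1^{(0)}(x))\,W_n^{(j)}(x,I)=g_n^{(j)}(x,I)$, where
\begin{align}
g_n^{(j)}(x,I)={}&\nu\,W_{n+1}^{(j-2)}(x,x,I)
+{\sum_{J\subset I,\ j_1+j_2=j}}^{\!\!\!\!\!\!\prime}\ \
W^{(j_1)}_{|J|+1}(x,J)\,W^{(j_2)}_{n-|J|}(x,I\setminus J)\nonumber\\
&+h\,\del_xW_n^{(j-1)}(x,I)
+\sum_{x_i\in I}\del_{x_i}
\frac{W^{(j)}_{n-1}(x,I\setminus x_i)-W^{(j)}_{n-1}(I)}{x-x_i}.
\label{g}
\end{align}
The prime omits products containing $W_1^{(0)}$, and $W^{(j)}_n=0$ for $j<0$.
Hence the $W_n^{(j)}$ are symmetric and holomorphic outside $[-2,2]$. Apart
from $W_1^{(0)}$ they are $O(x_i^{-2})$ at infinity. For $\beta\le2$ all their
Laurent coefficients are nonnegative, because $h\le0$ and every operation in
(\ref{g}) then preserves this property.

Let $\cH$ be the Hilbert space of power series $f=\sum c_mx^m$ with
$\|f\|^2=\sum|c_m|^2\rho^{2m}<\infty$. The radius $\rho>2$ is chosen in
section 3. Unless stated otherwise, contours run counterclockwise close to the
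cut. We define the symmetric multilinear forms
\begin{equation}
K_k^{(j)}(f_1,\dots,f_k)=\oint W_k^{(j)}(x_1,\dots,x_k)
\prod_{i=1}^k f_i(x_i)\frac{dx_i}{2\pi i},
\end{equation}
and write $K_k^{(j)}(f)$ when all arguments equal $f$. The choice
$f_i=(z_i-x)^{-1}$ gives $W_k^{(j)}(z_1,\dots,z_k)$. A source $tf$ is
introduced by the formal series
\begin{equation}
W_n^{(j)}(x_1,\dots,x_n;t)=\sum_{k\ge0}\frac{t^k}{k!}\oint
W_{n+k}^{(j)}(x_1,\dots,x_n,y_1,\dots,y_k)\prod_{i=1}^kf(y_i)\frac{dy_i}{2\pi i}.
\label{source}
\end{equation}
Our generating function is
\begin{equation}
U_j(t)\equiv\oint f(x)W_1^{(j)}(x;t)\frac{dx}{2\pi i}
=\sum_{k\ge1}\frac{t^{k-1}}{(k-1)!}K_k^{(j)}(f).
\label{U}
\end{equation}

Put $[F]_-(x)=\oint\frac{F(y)}{x-y}\frac{dy}{2\pi i}$, with $x$ outside the
contour. When a variable $y_i$ is integrated against $f$, its term in the last
sum of (\ref{g}) becomes $[f'W]_-$. With $V'(x)=x-tf'(x)$, the series
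(\ref{source}) therefore obey
\begin{equation}
\big[V'W_1^{(0)}\big]_-=\big(W_1^{(0)}\big)^2,\qquad
\big[(V'-2W_1^{(0)})\,W_n^{(j)}\big]_-=g_n^{(j)} .
\label{loop}
\end{equation}
The coefficient of $t^k$, $k\ge1$, in (\ref{source}) is $O(x^{-2})$, and
(\ref{loop}) expresses its product with $\sqrt{x^2-4}$ by earlier coefficients.
So (\ref{loop}) has only one solution with this decay and the given value at
$t=0$. We suppress the argument $t$ until the end of section 4.

\subsection{One-point function}

For complex endpoints $a,b$ we set $A=(a+b)/2$, $\gamma=(b-a)/4$ and
\begin{equation}
x(w)=A+\gamma(w+w^{-1}),\qquad
\sigma=\sqrt{(x-a)(x-b)}=\gamma(w-w^{-1}),\qquad D=w\del_w=\sigma\del_x .
\end{equation}
The exterior of the segment $[a,b]$ is $|w|>1$. Laurent coefficients are
denoted by $F(x(w))=\sum_mF_mw^{-m}$. If $F$ is holomorphic across the segment,
then $F_m=F_{-m}$. Let $v_m=(V')_m$ and choose $a,b$ so that
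\begin{equation}
v_0=0,\qquad \gamma v_1=1 ,
\label{ends}
\end{equation}
with $(a,b)=(-2,2)$ at $t=0$. Then $W_1^{(0)}=\sum_{m\ge1}v_mw^{-m}$ behaves as
$1/x$ at infinity, and
\begin{equation}
V'-2W_1^{(0)}=\sum_{m\ge1}v_m(w^m-w^{-m})=M\sigma,\qquad
M(x)=\oint\frac{V'(y)}{(y-x)\sigma(y)}\frac{dy}{2\pi i}.
\label{M}
\end{equation}
In the last integral the contour also encloses $x$, so $M$ is holomorphic
across the segment. The same holds for
$W_1^{(0)}(V'-W_1^{(0)})=(V'^2-M^2\sigma^2)/4$, which proves the first equation
of (\ref{loop}).

\subsection{Two-point function and higher orders}

Suppose that $M$ has no zero on $[a,b]$. The second equation of (\ref{loop}) is
solved by $\sigma W_n^{(j)}=[g_n^{(j)}/M]_-$. In terms of
$\omega_n^{(j)}=W_n^{(j)}\prod_{i=1}^n\sigma(x_i)$ and
$\tilde g_n^{(j)}=g_n^{(j)}\prod_{x_i\in I}\sigma(x_i)$, this reads
\begin{equation}
\omega_n^{(j)}=\big[\tilde g_n^{(j)}/M\big]_-,\qquad
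[F]_-=\sum_{m\ge1}(F_m-F_{-m})\,w^{-m}.
\label{rec}
\end{equation}
The formula for $[F]_-$ follows from
\begin{equation}
\frac{\sigma(w')}{x(w)-x(w')}=\sum_{m\ge1}w^{-m}(w'^m-w'^{-m}),\qquad |w|>|w'|\ge1 .
\label{kernel}
\end{equation}
By uniqueness, the functions so constructed have the Taylor series
(\ref{source}). In particular they are symmetric.

The recursion (\ref{rec}) runs on $\chi=j+n-2$. For $\chi=0$ we insert
$W_1^{(0)}=(V'-M\sigma)/2$ in (\ref{g}), drop the terms that are holomorphic
across the segment, and use (\ref{kernel}). We get
\begin{equation}
\omega_2^{(0)}=\sum_{m\ge1}\frac{m}{(w_1w_2)^{m}},\qquad
\omega_1^{(1)}=-\frac h2\Big[\frac{D\sigma}{\sigma}+\frac{DM}{M}\Big]_- .
\label{base}
\end{equation}
At $t=0$ these are the two-level correlator and the $1/N$ correction found in
\cite{IMS}. For $\chi\ge1$, the function $W_1^{(0)}$ does not occur in
$g_n^{(j)}$.

\section{Critical point}

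\subsection{A single resolvent}

For $f=(z-x)^{-1}$ we have $f_m=w(z)^{-|m|}/\sigma(z)$. Differentiation in $z$
gives
\begin{equation}
(f')_0=\frac{z-A}{\sigma(z)^3},\quad (f')_1=\frac{2\gamma}{\sigma(z)^3},\quad
M(x)=1-\frac{t}{(z-x)^2\sigma(z)}-\frac{t\,(z-A)}{(z-x)\sigma(z)^3}.
\label{res}
\end{equation}
Take $z=z_0$ and put $\tau=t/\sigma(z_0)^3$. Then (\ref{ends}) becomes
$\gamma=(1-2\tau)^{-1/2}$, $z_0-A=z_0/(1+\tau)$, and hence
\begin{equation}
\tau=t\,\phi(\tau),\qquad
\phi(\tau)=\frac{(1+\tau)^3}{z_0^3}
\Big(1-\frac{4(1+\tau)^2}{z_0^2(1-2\tau)}\Big)^{-3/2}.
\end{equation}
The Taylor coefficients of $\phi$ are positive, and $\tau\phi'/\phi$ diverges
at its radius of convergence. So $\phi=\tau\phi'$ has a positive root $\tau_c$
inside that radius. Explicitly,
\begin{equation}
z_0(1-2\tau_c)^{3/2}=2(1+\tau_c)^2,\qquad 0<\tau_c<1/2 .
\label{tauc}
\end{equation}
Under these conditions the singular inversion theorem \cite[Theorem VI.6]{FS}
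states that $\tau(t)$ has radius of convergence $t_*=\tau_c/\phi(\tau_c)$, has
a square-root singularity at $t_*$ with $\tau(t_*)=\tau_c$, and is regular at
the other points of $|t|=t_*$. At $t_*$ we have $2<b<z_0$, since
$\sigma(z_0)^2>0$. We choose $\rho$ between this value of $b$ and $z_0$.

The series $\tau(t)$ and $\gamma(t)$ have nonnegative coefficients. So does
$A(t)$, by iteration of $A=t(f')_0$. Hence $|x(w)|<\rho$ for $|t|\le t_*$ and
$|w|=1$. Moreover
\begin{equation}
1-M(x(w))=t\oint_{|w'|=1}\frac{f'(x(w'))-f'(x(w))}{x(w')-x(w)}\frac{dw'}{2\pi i\,w'}
\end{equation}
is a series in $t,w,1/w$ with nonnegative coefficients, and those of $t$ and
$tw$ are positive. At $t=t_*$, $w=1$ its sum is $1$, because
$M(b)=1-2\tau(z_0-A+\gamma)/(z_0-b)$ vanishes by (\ref{tauc}). By the triangle
inequality, this is the only zero of $M$ with $|t|\le t_*$ and $|w|=1$.
Eq.~(\ref{res}) shows that $M'(b)<0$ there.

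\subsection{Nearby sources}

Put $f_*=t_*/(z_0-x)$, whose critical coupling is $1$. We now let $f$ vary in
a small complex ball $\cB\subset\cH$ centred at $f_*$. All estimates below are
uniform on $\cB$.

Let $F(x)$ be holomorphic across the segment. From $\del_bx(w)=(w+1)^2/4w$ and
$\del_ax(w)=-(w-1)^2/4w$ we find, for $n\ge0$,
\begin{equation}
4\gamma\,\del_bF_n=nF_n+2\sum_{m>n}mF_m,\qquad
4\gamma\,\del_aF_n=-nF_n-2\sum_{m>n}(-1)^{m-n}mF_m .
\label{dF}
\end{equation}
Define $\ell(f)=\sum_{m\ge1}mf_m$ and $\ell_-(f)=\sum_{m\ge1}(-1)^{m-1}mf_m$.
Applying (\ref{dF}) to $V'$ gives
\begin{equation}
\begin{split}
\gamma\,dv_0+d(\gamma v_1)&=\gamma M(b)\,db-\ell(f)\,dt,\\
\gamma\,dv_0-d(\gamma v_1)&=\gamma M(a)\,da-\ell_-(f)\,dt .
\end{split}
\label{diff}
\end{equation}
At the critical point of $f_*$ we have $\ell>0$ and $M(a)\ne0$. So, near this
point and for $f\in\cB$, eq.~(\ref{ends}) determines $t$ and $a$ as holomorphic
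functions of $b$ and $f$, with $dt/db=\gamma M(b)/\ell$. Where $M(b)=0$, both
$dt/db$ and $da/db$ vanish. The integral (\ref{M}) for $M(b)$ contains
$(y-b)^{-3/2}$, and therefore at such a point
\begin{equation}
\frac{d\,M(b)}{db}=-\frac32\mu,\qquad \mu\equiv-M'(b).
\end{equation}
For $f_*$ this is not zero. Thus the zero of $M(b)$ is simple and persists for
$f\in\cB$. It defines holomorphic functions $a_c(f)$, $b_c(f)$ and $t_c(f)$,
and $t_c$ is homogeneous of degree $-1$. We put $\psi(f)=-\log t_c(f)$. Varying
$f$ in the first line of (\ref{diff}) gives
\begin{equation}
\psi'(f)\,e=\ell(e)/\ell(f)\qquad(e\in\cH),
\label{dpsi}
\end{equation}
where $\ell$ is formed with $a_c(f),b_c(f)$.

Until the end of section 4 we replace $f$ by $t_c(f)f$, so that $t_c=1$, and
we set $\delta=1-t$. The endpoints are holomorphic in $\delta^{1/2}$, with
\begin{equation}
\delta\simeq\frac{3\mu\gamma}{4\ell}(b_c-b)^2,\qquad a-a_c=O(\delta).
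\end{equation}
Here $\simeq$ means equality up to a factor $1+O(\delta^{1/2})$, and
$\ell=\ell(f),\mu,\gamma$ in asymptotic formulae take their critical values.
The branch is the one with $b<b_c$ for $f=f_*$ and $\delta>0$.

For $|\delta|\le\delta_0$, with $\delta_0$ small, we factorize
\begin{equation}
M(x)=(x_0-x)\tilde M(x),\qquad x_0=x(e^{\ve}),\qquad
x_0-x=\gamma e^{\ve}(1-e^{-\ve}w)(1-e^{-\ve}w^{-1}).
\label{factor}
\end{equation}
The factor $\tilde M$ is holomorphic in $\delta^{1/2}$ and has no zero in a
fixed annulus around $|w|=1$. Since
$\gamma\ve^2\simeq x_0-b\simeq M(b)/\mu\simeq\frac32(b_c-b)$, we obtain
\begin{equation}
b_c-b\simeq\tfrac23\gamma\ve^2,\quad
\mu\gamma^3\ve^4\simeq3\ell\delta,\quad
6\ell\ve\simeq\alpha\delta^{1/4},\quad
\hat\alpha\equiv2\mu\gamma^3\ve^5\simeq\alpha\delta^{5/4},
\label{scales}
\end{equation}
where
\begin{equation}
\alpha=\alpha(f)\equiv6\ell\Big(\frac{3\ell}{\mu\gamma^3}\Big)^{1/4}.
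\label{alpha}
\end{equation}
This is holomorphic in $f$ and positive at $f_*$. For unnormalized $f$ we
understand $\alpha(f)=\alpha(t_c(f)f)$.

Let $\Delta=\{|t|<1+c,\ t\ne1,\ |\arg(1-t)|<3\pi/4\}$, with $c$ small. In the
part $|\delta|\le\delta_0$ of $\Delta$ we have $|\arg\ve|<\pi/4$, so $x_0$ is
off the segment. On the compact part $|\delta|\ge\delta_0/2$ of $\bar\Delta$,
section 3.1 and continuity show that $M$ has no zero on the segment when
$f=f_*$. By (\ref{diff}) and the implicit function theorem, the solution and
this property persist for $f$ near $f_*$. The two constructions agree on their
overlap by local uniqueness. After shrinking $\cB$, we conclude that all
$\omega_n^{(j)}$ and $U_j$ are holomorphic for $t\in\Delta$.

\section{Higher orders near the critical point}

\subsection{Uniform bound}

For a Laurent series $F=\sum_{m}F_mw_1^{-m_1}\cdots w_n^{-m_n}$ we write
$|m|=\sum_im_i$ and
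\begin{equation}
\|F\|_r=\sum_m|F_m|\,e^{-r|m|},\qquad 0<r\le r_\delta\equiv c|\delta|^{1/4}.
\end{equation}
This norm is submultiplicative. It is not increased by $[\,\cdot\,]_-$ or by
setting two variables equal. If only $m_i\ge0$ occur, it bounds $|F|$ on
$|w_i|\ge e^r$. We take $c$ so small that $r_\delta\le\frac12{\rm Re}\,\ve$ for
$|\delta|\le\delta_0$. Using (\ref{factor}) there, and compactness elsewhere,
we have on all of $\Delta$
\begin{equation}
\|1/\sigma\|_r\le C/r,\qquad \|1/M\|_r\le C|\delta|^{-1/2},\qquad
\|DM/M\|_r\le C|\delta|^{-1/4}.
\label{elem}
\end{equation}

For $(n,j)\ne(1,0)$ put $p=3\chi+n$ and $q=j+2n-2\ge1$. Let $B_{n,j}$ be the
smallest number such that
\begin{equation}
\|\omega_n^{(j)}\|_r\le B_{n,j}\,|\delta|^{-\chi/2}\,r^{-p}
\label{Bdef}
\end{equation}
for all $f$, all $t\in\Delta$ and all $r\le r_\delta$. We shall show that
\begin{equation}
B_{n,j}\le C_0\,C_1^{\chi}\,\frac{q!}{q^2}.
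\label{gevrey}
\end{equation}
For $\chi=0$ this follows from (\ref{base}) and (\ref{elem}), and it fixes
$C_0$.

Derivatives are estimated by Nagumo's device of shrinking the radius. Suppose
that only $m_i\ge0$ occur in $F$, and that $\|F\|_r\le Br^{-p'}$ for all
$r\le r_\delta$, where $0\le p'\le p$. Using this bound at the radius
$rp/(p+1)$, we get
\begin{equation}
\sum_m|m|^l\,|F_m|\,e^{-r|m|}\le Cp^{\,l}B\,r^{-p'-l},\qquad l=1,2.
\label{nagumo}
\end{equation}

Now let $\chi\ge1$. Each of the four terms of $\tilde g_n^{(j)}$ carries the
factor $|\delta|^{-(\chi-1)/2}$, so we only follow the powers of $r$.

The first two terms are $\nu\omega_{n+1}^{(j-2)}/\sigma^2$ and
$\sum'\omega\omega/\sigma^2$. Their numerators carry $r^{-(p-2)}$, and
$\sigma^{-2}$ supplies $r^{-2}$.

The third term is $h\sigma^{-1}D(\omega_n^{(j-1)}/\sigma)$, in which
$\omega_n^{(j-1)}$ carries $r^{-(p-3)}$. By (\ref{nagumo}) it contributes at
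most $CpB_{n,j-1}r^{-p}$.

In the fourth term, $\omega_{n-1}^{(j)}$ carries $r^{-(p-4)}$. We use
\begin{equation}
\frac{w^{-m}-w_i^{-m}}{x(w)-x(w_i)}
=-\frac{1}{\gamma\,(1-w^{-1}w_i^{-1})}\sum_{l=1}^mw^{-l}w_i^{-(m+1-l)} .
\end{equation}
After applying $w_i\del_{w_i}$, the norm of this expression is at most
$Ce^{-mr}(m+1/r)^2/r$. We include the factor
$1/\sigma=\gamma^{-1}(w^{-1}+w^{-3}+\cdots)$ and sum over its terms. Then a
power $w^{-m}$ of the first variable of $\omega_{n-1}^{(j)}$ contributes at
most $Ce^{-mr}(m+1/r)^2/r^2$. There are $n-1$ values of $i$. Since
$\omega_{n-1}^{(j)}$ is symmetric, we may replace $(n-1)(m_1+1/r)^2$ under the
sum over $m$ by
\[
\sum_{l=1}^{n-1}(m_l+1/r)^2\le2|m|^2+2p/r^2 .
\]
By (\ref{nagumo}) the whole fourth term contributes at most
$Cp^2B_{n-1,j}r^{-p}$.

We have thus bounded $\|\tilde g_n^{(j)}\|_r$ by
$|\delta|^{-(\chi-1)/2}r^{-p}$ times the right-hand side of the next
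inequality. With (\ref{rec}) and (\ref{elem}),
\begin{equation}
B_{n,j}\le C\Big(B_{n+1,j-2}+{\sum}'B_{|J|+1,j_1}B_{n-|J|,j_2}
+pB_{n,j-1}+p^2B_{n-1,j}\Big).
\label{Brec}
\end{equation}
Insert (\ref{gevrey}) on the right. The first, third and fourth terms have the
indices $q$, $q-1$ and $q-2$, and $p\le3q$. Each is therefore at most
$CC_0C_1^{\chi-1}q!/q^2$. In the sum, the indices $q_1=j_1+2|J|$ and
$q_2=q-q_1$ are both positive. At most $\binom{q}{q_1}$ pairs $(J,j_1)$ have a
given $q_1$. Indeed, divide $q$ objects into $j$ single ones and $n-1$ couples,
and encode $(J,j_1)$ by the couples in $J$ and the first $j_1$ single objects.
So the sum is at most
\[
C_0^2C_1^{\chi-1}q!\sum_{q_1=1}^{q-1}\frac1{q_1^2q_2^2}
\le CC_0^2C_1^{\chi-1}\frac{q!}{q^2}.
\]
A sufficiently large $C_1$ closes the induction, and (\ref{gevrey}) is proved.

We record two consequences. At $t=0$, for each fixed $\rho_0>2$,
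\begin{equation}
|W_k^{(j)}(x_1,\dots,x_k)|\le C(\rho_0)^{j+k}(j+2k)!\qquad(|x_i|\ge\rho_0).
\label{crude}
\end{equation}
For $n=1$ the fourth term is absent, and $\sigma^2$ times the third term is
$h(D\omega-\omega D\sigma/\sigma)$ with $\omega=\omega_1^{(j-1)}$. The same
estimates at $r=r_\delta$ give
\begin{equation}
\|\sigma^2g_1^{(j)}\|_{r_\delta}\le C^jj!\,|\delta|^{(8-5j)/4}\qquad(j\ge2).
\label{gbound}
\end{equation}

\subsection{Scaling limit}

Let $\xi=\zeta^2$. We define rational functions of the $\zeta_i$ by
\begin{equation}
\cW_2^{(0)}=\frac1{4\zeta_1\zeta_2(\zeta_1+\zeta_2)^2},\qquad
\cW_1^{(1)}=-h\Big(\frac1{4\zeta^2}+\frac1{2\zeta(1+\zeta)}\Big),
\label{init}
\end{equation}
\begin{equation}
\cW_n^{(j)}(\xi,I)=\frac{\cG_n^{(j)}(\xi,I)-\cG_n^{(j)}(1,I)}{\zeta\,(1-\xi)}
\qquad(\chi\ge1).
\label{limrec}
\end{equation}
Here $\cG_n^{(j)}$ is the expression (\ref{g}) with $W,x$ replaced by
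$\cW,\xi$, and the argument $1$ means $\zeta=1$. This is the loop recursion on
the curve $\sqrt\xi\,(1-\xi)$ of pure gravity. The constants in (\ref{main}) are
\begin{equation}
I_j=\cG_1^{(j)}(1),\qquad j\ge2.
\label{Ij}
\end{equation}

Take any sequence of pairs $(f,t)$ with $t\in\Delta$, $\delta\to0$ and
$\arg\ve\to\varphi$. Put $w_i=e^{\ve\zeta_i}$, so that
$x_i-b\simeq\gamma\ve^2\xi_i$ and $\sigma(x_i)\simeq2\gamma\ve\zeta_i$. We
claim that
\begin{equation}
(\gamma\ve^2)^n\hat\alpha^{\chi}\,W_n^{(j)}\to\cW_n^{(j)}\quad(\chi\ge0),\qquad
(\gamma\ve^2)^{n+1}\hat\alpha^{\chi-1}g_n^{(j)}\to\cG_n^{(j)}\quad(\chi\ge1),
\label{limit}
\end{equation}
locally uniformly in the half-planes ${\rm Re}(e^{i\varphi}\zeta_i)>0$. These
half-planes contain $\zeta_i=1$.

Eqs.~(\ref{base}) and (\ref{factor}) give
\begin{equation}
\omega_1^{(1)}=-h\Big(\frac1{w^2-1}+\frac1{e^\ve w-1}
+\frac12\big[D\tilde M/\tilde M\big]_-\Big).
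\label{om11}
\end{equation}
Together with $\omega_2^{(0)}=w_1w_2/(w_1w_2-1)^2$, this proves the claim for
$\chi=0$. For $\chi\ge1$ the limit of $g_n^{(j)}$ follows from the induction
hypothesis, since derivatives and divided differences of holomorphic functions
converge with them. In $[g/M]_-$ we move the contour out to a fixed circle
$\Gamma_0$ with $|w|>1$, inside the annulus where $\tilde M\ne0$. It passes the
poles $x$ and $x_0$:
\begin{equation}
\sigma(x)W_n^{(j)}(x,I)=\frac1{x_0-x}
\Big(\frac{g_n^{(j)}(x,I)}{\tilde M(x)}-\frac{g_n^{(j)}(x_0,I)}{\tilde M(x_0)}\Big)
+\oint_{\Gamma_0}\frac{g_n^{(j)}(y,I)}{M(y)(x-y)}\frac{dy}{2\pi i}.
\end{equation}
We use the bound on $\|\tilde g_n^{(j)}\|_r$ with $r$ a small multiple of
$|\ve|$. It shows that the integral is $O(|\ve|^{3-5\chi-2n})$, which is the
scale of $g_n^{(j)}$ in (\ref{limit}). The first term has the additional factor
$1/(x_0-x)\simeq1/(\gamma\ve^2(1-\xi))$, so the integral is negligible. Since
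$\tilde M/\mu\to1$, the first term gives (\ref{limrec}) away from $\zeta=1$.
The maximum principle extends the convergence to $\zeta=1$. This proves
(\ref{limit}).

\subsection{Singularity of the generating function}

For $j\ge2$ let $\tilde f=\sigma^{-1}\sum_{m\ge1}f_m(w^m-w^{-m})$. This function
equals $f/\sigma-[f/\sigma]_-$, is holomorphic across the segment, and has
$\tilde f(b)=\ell/\gamma$. For $|\delta|\le\delta_0$ we find
\begin{equation}
U_j=\oint\frac{\tilde f\,g_1^{(j)}}{M}\frac{dx}{2\pi i}
=\frac{\tilde f(x_0)\,g_1^{(j)}(x_0)}{\tilde M(x_0)}
+\oint_{\Gamma_0}\frac{\tilde f\,g_1^{(j)}}{M}\frac{dx}{2\pi i}.
\end{equation}
The last integral is bounded by a constant times (\ref{gbound}). For the
residue we divide that bound by $|\sigma(x_0)|^2\ge c|\delta|^{1/2}$. For
$|\delta|\ge\delta_0$ we use (\ref{gevrey}) directly. Hence
\begin{equation}
|U_j(t)|\le C^jj!\,|\delta|^{(6-5j)/4}\qquad(j\ge2,\ t\in\Delta).
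\label{Ubound}
\end{equation}
By (\ref{limit}), the residue is
$\ell\,(\mu\gamma^3\ve^4)^{-1}\hat\alpha^{2-j}(I_j+o(1))$. With (\ref{scales}),
\begin{equation}
U_j(t)=\tfrac13\big(I_j+o(1)\big)\,\alpha^{2-j}\,\delta^{(6-5j)/4}
\qquad(\delta\to0).
\label{Uasym}
\end{equation}
The limit does not depend on the chosen sequence, so the convergence is uniform
in $f$ and in $\arg\delta$.

The two lowest orders are explicit. From (\ref{om11}), $U_1$ equals
$-h\sum_{m\ge1}f_me^{-m\ve}$ plus a holomorphic function of $\delta^{1/2}$. Thus
\begin{equation}
U_1={\rm const.}+h\ell\ve+O(\delta^{1/2})
={\rm const.}+\frac h6\,\alpha\,\delta^{1/4}+O(\delta^{1/2}).
\label{U1}
\end{equation}
From (\ref{source}) and (\ref{base}), $\del_tU_0=\sum_{m\ge1}mf_m^2$. This is
holomorphic in $a$ and $b$, and by (\ref{dF}) its $b$-derivative is
$\ell^2/2\gamma$. Thus
\begin{equation}
\del_tU_0={\rm const.}-\frac{\ell^2\ve^2}{3}+O(\delta)
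={\rm const.}-\frac{\alpha^2}{108}\,\delta^{1/2}+O(\delta).
\label{U0}
\end{equation}
These singular terms have the form (\ref{Uasym}) with $I_1=h/2$ and $I_0=1/54$.

\section{$k$-point function}

\subsection{Equal sources}

We use the transfer theorem of Flajolet and Odlyzko
\cite[Theorems VI.1 and VI.3]{FS}. If $U$ is holomorphic in $\Delta$ and equals
a constant plus $(u_0+o(1))\delta^{-\kappa}$, with $\kappa\ne0,-1,\dots$, then
its $k$-th Taylor coefficient is $(u_0+o(1))k^{\kappa-1}/\Gamma(\kappa)$. The
conclusion is uniform in a parameter when the hypotheses are.

We restore the normalization of $f\in\cB$ and write
\begin{equation}
K_k^{(j)}(f)=(k-1)!\;k^{5(j-2)/4}\,e^{k\psi(f)}\,Q_k^{(j)}(f).
\label{Q}
\end{equation}
By (\ref{U}) and (\ref{Uasym})--(\ref{U0}), for each fixed $j$ and uniformly on
$\cB$,
\begin{equation}
\lim_{k\to\infty}Q_k^{(j)}(f)=c_j\,\alpha(f)^{2-j},\qquad
c_j\equiv\frac{I_j}{3\,\Gamma(\frac{5j-6}4)},\qquad c_0=\frac1{216\sqrt\pi}.
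\label{Qlim}
\end{equation}

We also need a bound for all $j$. For $3\le j\le k$ we apply Cauchy's formula
to (\ref{Ubound}) on $|t|=1-j/2k$. On this circle $|t|^{-k}\le e^j$ and
$|\delta|\ge c(j/k+|\arg t|)$. The coefficient of $t^{k-1}$ is therefore at
most $C^jj!\,(k/j)^{5(j-2)/4}$. For $j>k$ we use the circle $|t|=1/2$, and for
$j\le2$ we use (\ref{Qlim}). The result is $|Q_k^{(j)}|\le\bar Q_{j,k}$ on
$\cB$, with
\begin{equation}
\bar Q_{j,k}=C^{j+1}j^{-j/4}\quad(j\le k),\qquad
\bar Q_{j,k}=(Cj)^jk^{-5(j-2)/4}\quad(j>k),
\label{Qbound}
\end{equation}
where $0^0=1$. For $j\le k$ the growth $j!$ has been overcome by the factor
$j^{-5j/4}$.

\subsection{Distinct spectral parameters}

Let $f^{[i]}=t_*/(z_i-x)$, so that $\|f^{[i]}-f_*\|\le Cd$. We have to recover
the multilinear form from its values on the diagonal. The usual polarization
identity loses a factor exponential in $k$. We avoid this loss by first
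balancing the sources.

On $\cB$ consider the map
\begin{equation}
\cT(f)=\frac1k\sum_{i=1}^k\frac{f^{[i]}}{\psi'(f)f^{[i]}} .
\end{equation}
The normalized map $f\mapsto\cT(f)/\psi'(f_*)\cT(f)$ is holomorphic and equals
$f_*+O(d)$. For small $d$, Cauchy's estimate makes it a contraction of the ball
of half the radius. At its fixed point $\cT(f)$ is proportional to $f$. Since
$\psi'(f)\cT(f)=1=\psi'(f)f$, in fact $\cT(f)=f$. As $\cT$ is homogeneous of
degree one, we can rescale the fixed point to a function $\bar f$ with
$\psi(\bar f)=0$. Put $t_i=1/\psi'(\bar f)f^{[i]}$ and $e_i=t_if^{[i]}-\bar f$.
Then $\bar f=f_*+O(d)$, $t_i=1+O(d)$, and
\begin{equation}
\sum_ie_i=0,\qquad \psi'(\bar f)e_i=0,\qquad \|e_i\|\le Cd .
\label{balance}
\end{equation}

Let $\eta_1,\dots,\eta_k$ be independent random points on the circle
$|\eta|=2$, whose angle $\varphi$ has the density $(1+\cos\varphi)/2\pi$. They
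satisfy $\E\eta=1$ and $\E\eta^m=0$ for $m\ge2$. Put $Y=\sum_i\eta_ie_i$. Let
$u>0$ be independent of $Y$, with density $u^ke^{-u}/k!$. Every symmetric
$k$-linear form $K$ satisfies
\begin{equation}
K(\bar f+e_1,\dots,\bar f+e_k)
=\frac1{k!}\int_0^\infty e^{-u}\,\E_\eta K(u\bar f+Y)\,du
=\E\,K(\bar f+Y/u).
\label{polar}
\end{equation}
To see this, expand $K(u\bar f+Y)$. Terms with a repeated $e_i$ have mean zero.
A set of $m$ distinct $e_i$ occurs with the weight $k!\,u^{k-m}/(k-m)!$, which
the integral turns into $1$.

We apply (\ref{polar}) to $K_k^{(j)}$ and split the integral at $u=c_*k$, where
$0<c_*<1/2$ is to be chosen.

For small $u$ we use the bound $|K(f)|\le(C\|f\|)^k\sup_\cB|K|$, valid for all
$f\in\cH$. It follows from Cauchy's estimate, because $K(f)$ is the coefficient
of $y^k$ in $K(f_*+yf)$. For $u\le c_*k$ we have
$\|u\bar f+Y\|\le C(c_*+d)k$. This part of the integral is therefore at most
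\[
\big(C(c_*+d)\big)^k\,(k-1)!\,k^{5(j-2)/4}\,\bar Q_{j,k},
\]
with $C$ independent of $c_*$ and $d$. We fix $c_*$ so that
$C(c_*+d)\le1/2$ whenever $d\le c_*$.

For $u\ge c_*k$ we have $\|Y/u\|\le Cd/c_*$, so $\bar f+Y/u\in\cB$ if $d$ is
small. By (\ref{Q}),
\begin{equation}
\frac{W_k^{(j)}(z_1,\dots,z_k)\prod_i(t_*t_i)}{(k-1)!\,k^{5(j-2)/4}}
=\E\Big[{\bf 1}_{u\ge c_*k}\,X\,Q_k^{(j)}(\bar f+Y/u)\Big]
+O(2^{-k}\bar Q_{j,k}),
\label{average}
\end{equation}
where $X=e^{k\psi(\bar f+Y/u)}$. By (\ref{balance}) the exponent has neither a
constant nor a linear term, and so
\begin{equation}
|k\psi(\bar f+Y/u)|\le C\|Y\|^2/(c_*^2k).
\end{equation}
Again by (\ref{balance}), $Y=\sum_i(\eta_i-1)e_i$ is a sum of independent
centred vectors of norm at most $Cd$. The Hoeffding inequality in a Hilbert
space \cite[Theorem 3.5]{P} states that such a sum obeys
\[
{\rm Prob}(\|Y\|\ge y)\le2\exp\big(-y^2/(2kC^2d^2)\big).
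\]
For a sufficiently small $d$, independent of $k$, it follows that
$\E[{\bf 1}_{u\ge c_*k}|X-1|^2]\le1/16$. This fixes $d$. Since
${\rm Prob}(u<c_*k)\to0$, the number $\Theta=\E[{\bf 1}_{u\ge c_*k}X]$
satisfies $|\Theta-1|\le1/2$ for large $k$.

By (\ref{Qlim}), for fixed $j$ and $u\ge c_*k$,
\[
Q_k^{(j)}(\bar f+Y/u)=c_j\alpha(\bar f)^{2-j}+o(1)+O(\|Y\|/k),
\]
and $\E\|Y\|^2\le Ck$. By the Schwarz inequality the right-hand side of
(\ref{average}) is $\Theta\,c_j\alpha(\bar f)^{2-j}+o(1)$. For every $j$ its
modulus is at most $C\bar Q_{j,k}$. Taking $j=0$ shows that
$|W_k^{(0)}|\ge c^k$ for $k\ge k_0$.

The factor $\Theta$ does not depend on $j$ and cancels in ratios. With
$\alpha=\alpha(\bar f)$ we obtain, uniformly in the $z_i$,
\begin{equation}
\frac{W_k^{(j)}}{W_k^{(0)}}=k^{5j/4}\Big(\frac{c_j}{c_0}\alpha^{-j}+o(1)\Big)
\qquad(j\ {\rm fixed},\ k\to\infty),
\label{ratio}
\end{equation}
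\begin{equation}
\Big|\frac{W_k^{(j)}}{W_k^{(0)}}\Big|\le
\begin{cases}(Ck^{5/4})^j\,j^{-j/4}&(1\le j\le k),\\[1mm]
k^{5/2}(Cj)^j&(j>k).\end{cases}
\label{ratiobound}
\end{equation}

It remains to make $\alpha$ explicit. Let $a,b$ be the critical endpoints of
$\bar f$ and let $\Lambda=\ell(\bar f)/\gamma$. Since
$\ell((z-x)^{-1})=\gamma/((z-b)\sigma(z))$, eq.~(\ref{dpsi}) gives
\[
\bar f(x)=\frac\Lambda k\sum_{i=1}^k\frac{(z_i-b)\,\sigma(z_i)}{z_i-x}.
\]
We insert this in (\ref{ends}) and in $M(b)=0$, using (\ref{res}). The three
conditions become
\begin{equation}
\Lambda=A+\gamma-\frac1\gamma,\qquad
\frac1k\sum_i\frac1{z_i-a}=\frac{1-\gamma^{-2}}{2\Lambda},\qquad
\frac1k\sum_i\frac1{z_i-b}=\frac{3+\gamma^{-2}}{6\Lambda}.
\label{ab}
\end{equation}
Conversely, a solution of (\ref{ab}) near the critical endpoints of $f_*$
yields a fixed point of $\cT$, so it is locally unique. Computing $\mu$ from
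(\ref{res}), we find from (\ref{alpha})
\begin{equation}
\alpha=6\Lambda\gamma^{1/2}\Big[\frac1{6k}\sum_{i=1}^k
\Big(\frac5{(z_i-b)^2}+\frac1{(z_i-a)(z_i-b)}\Big)\Big]^{-1/4}.
\label{alphagen}
\end{equation}
When all $z_i$ equal $z_0$, we have $z_0-b=6\tau_c\gamma^3$,
$z_0-a=2(2-\tau_c)\gamma^3$ and $\Lambda=\tau_c(z_0-a)$, so that
\begin{equation}
\alpha=\frac{12\,\tau_c^{3/2}(2-\tau_c)^{5/4}}{(1-2\tau_c)^{5/2}}
\Big(\frac{108}{5-\tau_c}\Big)^{1/4}.
\label{alpha0}
\end{equation}
In general $\alpha$ differs from this value by $O(\max_i|z_i-z_0|)$.

\subsection{Finite $N$}

So far we have dealt with the coefficients of a formal series. We now compare
this series with the exact cumulant. Choose $\rho_0>2$ and $y_0>1$ with
$\rho_0y_0<z_0-d$, and let $\Omega$ be the event $\max|\lambda_i|\le\rho_0$. We
need two known facts:
\begin{equation}
{\rm Prob}(\Omega^c)\le e^{-cN},\qquad
\big\langle\max_i|\lambda_i|^{2m}\big\rangle\le NC^m\quad(m\le N).
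\label{tails}
\end{equation}
The first holds for large $N$ by the large deviation principle for the largest
eigenvalue \cite[Theorem 2.6.6]{AGZ}. For the second, recall that (\ref{prob})
is the eigenvalue law of a tridiagonal matrix \cite{DE}. Its diagonal entries
are Gaussian with variance $2/\beta N$, and its off-diagonal entries are
$(\beta N)^{-1/2}$ times chi variables with $\beta,2\beta,\dots,(N-1)\beta$
degrees of freedom. Its norm is at most three times its largest entry in
modulus, which gives the bound.

Let $L=\lceil C_2k\log N\rceil$, with $C_2$ to be chosen. By (\ref{range}),
$L=o(N)$. A cumulant of order $k$ is a combination of products of moments, and
the moduli of the coefficients add up to at most $k^k$. We make four
replacements, in which $C$ does not depend on $C_2$ once $N$ is large.

\begin{enumerate}
\item We condition on $\Omega$. Since $|T(z_i)|\le N^{1+\theta}$, this changes
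$C_k$ by at most $N^{Ck}e^{-cN}$.

\item We replace each $\lambda_l$ by $y\lambda_l$. The conditioned cumulant is
holomorphic and at most $N^{Ck}$ for $|y|\le y_0$. At $y=1$ it differs from its
Taylor polynomial of degree $L$ by at most $N^{Ck}y_0^{-L}$.

\item We remove the conditioning in this polynomial. It contains at most
$2^{L+k}$ cumulants of power sums, each of total degree at most $L$. By
(\ref{tails}) and the Schwarz inequality the change is at most
$N^{Ck}C^Le^{-cN/2}$.

\item By (\ref{formal}), what we now have is exactly the Taylor polynomial of
degree $L$, evaluated at $y=1$, of
\[
\nu^{k-1}N^{2-k}\sum_{j\le L}N^{-j}\,y^{-k}\,W_k^{(j)}(z_1/y,\dots,z_k/y).
\]
By (\ref{crude}) and $(j+2k)!\le2^{j+2k}L^j(2k)!$, this function is at most
$N^{Ck}$ on $|y|=y_0$. Replacing the polynomial by the function costs at most
$N^{Ck}y_0^{-L}$.
\end{enumerate}

Since $N^{Ck}C^L=e^{o(N)}$, a large $C_2$ gives
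\begin{equation}
C_k=\nu^{k-1}N^{2-k}\Big(\sum_{j=0}^LN^{-j}W_k^{(j)}(z_1,\dots,z_k)+O(N^{-k})\Big).
\label{exact}
\end{equation}
We divide by the leading term. The error becomes $O(1/N)$, because
$|W_k^{(0)}|\ge c^k$. By (\ref{ratiobound}), the terms with $k<j\le L$ are
bounded by $k^{5/2}(Cj/N)^j$. These bounds decrease geometrically, since
$L=o(N)$, and their sum is at most $2k^{5/2}(C(k+1)/N)^{k+1}=O(1/N)$. Thus
\begin{equation}
R=1+\sum_{j=1}^k\frac{W_k^{(j)}}{N^j\,W_k^{(0)}}+O(1/N).
\label{Rsum}
\end{equation}

Statement (i) follows from (\ref{ratiobound}), (\ref{Rsum}) and the elementary
bound $\sum_{j\ge1}y^jj^{-j/4}\le Cy\,e^{Cy^4}$ for $y\ge0$.

For (ii), note that $\Phi_\beta(s)=\sum_j(c_j/c_0)s^j$. Eqs.~(\ref{ratio}) and
(\ref{ratiobound}) imply $|c_j/c_0|\le C^jj^{-j/4}$, so $\Phi_\beta$ is entire.
It is not constant, since $I_2>0$ by eq.~(\ref{I2}) below. For
$k\le SN^{4/5}$, the $j$-th terms of (\ref{Rsum}) and of
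$\Phi_\beta(k^{5/4}/\alpha N)$ are both bounded by the summable sequence
$(CS^{5/4})^jj^{-j/4}$. For fixed $j\ge1$ their difference tends to zero as
$N\to\infty$. This follows from (\ref{ratio}) along sequences with
$k\to\infty$, while both terms tend to zero when $k$ stays bounded. Dominated
convergence proves (\ref{main}).

For (iii), we stop after the third replacement. Then (\ref{exact}) holds with
each $W_k^{(j)}$ cut off at degree $L$. By the estimate in the fourth
replacement, the cutoff changes $W_k^{(0)}$ and $W_k^{(2)}$ by $O(N^{-k})$.
For $\beta\le2$ all coefficients are nonnegative. If $|{\rm Im}\,z_i|\le1/N$,
each remaining monomial has an argument of modulus at most $(L+k)/N=o(1)$. So
there is no cancellation, and we may keep only $j=0$ and $j=2$. For
$k\to\infty$, eq.~(\ref{ratio}) gives
\begin{equation}
|R|\ge(1-o(1))\Big(1+\frac{c_2}{c_0}\,\frac{k^{5/2}}{|\alpha|^2N^2}\Big),
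\qquad \frac{c_2}{c_0}>0 .
\end{equation}
Together with (i), this proves (iii) and completes the proof of the theorem.

\section{Gaussian orthogonal, unitary and symplectic ensembles}

We finally evaluate the first coefficients of $\Phi_\beta$. At $\xi=1$,
eq.~(\ref{init}) gives $\cW_2^{(0)}=1/16$, $\cW_1^{(1)}=-h/2$ and
$\del_\xi\cW_1^{(1)}=7h/16$. Hence
\begin{equation}
I_2=\frac{\nu}{16}+\frac{h^2}4+\frac{7h^2}{16}=\frac{\nu+11h^2}{16}.
\label{I2}
\end{equation}
One step of (\ref{limrec}) gives, at the same point,
\[
\cW_1^{(2)}=\frac\nu8+\frac{5h^2}4,\qquad
\del_\xi\cW_1^{(2)}=-\frac\nu4-\frac{305h^2}{128},\qquad
\cW_2^{(1)}=-\frac{159h}{256},
\]
and so $I_3=-15h(17\nu+62h^2)/256$. We obtain
\begin{equation}
\Phi_\beta(s)=1-\frac{9\sqrt\pi\,h}{\Gamma(3/4)}\,s
+\frac{9\sqrt\pi}{2}(\nu+11h^2)\,s^2
-\frac{27\sqrt\pi\,h\,(17\nu+62h^2)}{2\,\Gamma(1/4)}\,s^3+\cdots .
\end{equation}
The function $\cW_n^{(j)}$ is a homogeneous polynomial of degree $j$ in $h$ and
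$\nu$, if these have the degrees one and two. The change $\beta\to4/\beta$ maps
$(h,\nu)$ to $(-h/\nu,1/\nu)$. Therefore
$\Phi_{4/\beta}(s)=\Phi_\beta(-\beta s/2)$, in accordance with the known
duality of the Gaussian ensembles (see \cite{WF}). The three classical cases are
\begin{align}
{\rm GOE:}\quad&\Phi_1(s)=1+\frac{9\sqrt\pi}{\Gamma(3/4)}s
+\frac{117\sqrt\pi}{2}s^2+\frac{1296\sqrt\pi}{\Gamma(1/4)}s^3+\cdots,\\
{\rm GUE:}\quad&\Phi_2(s)=1+\frac{9\sqrt\pi}{2}s^2+O(s^4),\\
{\rm GSE:}\quad&\Phi_4(s)=\Phi_1(-s/2).
\end{align}

These values can be checked against the asymptotic numbers of orientable and
non-orientable maps \cite{BC,GM}. The known constants are
\[
{\sf t}_0=\frac2{\sqrt\pi},\quad {\sf t}_1=\frac1{24},\quad
{\sf p}_{1/2}=-\frac{2\sqrt6}{\Gamma(-1/4)},\quad {\sf p}_1=\frac12,\quad
{\sf p}_{3/2}=\frac{\sqrt6}{3\,\Gamma(1/4)},
\]
and we set ${\sf t}_{1/2}={\sf t}_{3/2}=0$. For $j=1,2,3$, our coefficient of
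$s^j$ equals $(6\sqrt6)^j({\sf t}_{j/2}+{\sf p}_{j/2})/{\sf t}_0$ in the GOE and
$(6\sqrt6)^j\,{\sf t}_{j/2}/{\sf t}_0$ in the GUE. This comparison is not used
in the proof.

\section{Concluding remarks}

We have shown that the leading order of the wide connected $k$-level correlator,
obtained in \cite{IMS} for $k=2,3$, remains correct for $k=o(N^{4/5})$, and we
have calculated the exact limit of the correction factor at $k\sim N^{4/5}$.
The exponent cannot be improved for any $\beta$. Indeed, if $z_i\to z_0$
uniformly and $k/N^{4/5}\to S$, then $R\to\Phi_\beta(S^{5/4}/\alpha)$ with
$\alpha$ given by (\ref{alpha0}). This limit differs from $1$ except for a
discrete set of values of $S$. By the symmetry $H\to-H$, the same results hold
to the left of the spectrum.

Our argument uses positivity at a real point $z_0$ to locate the critical
point, and the smallness of $d$ to control the average (\ref{average}). It does
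not cover spectral parameters near the bulk, or scattered over the whole
complex plane. For $k\gg N^{4/5}$ it gives the bounds (i) and (iii), but no
asymptotic formula.

\end{document}
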